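\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\vs}{\vskip.075in}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Convergence of the Sinkhorn iteration]{Convergence of the Sinkhorn iteration to parabolic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Sinkhorn iteration with regularization parameter $\ep$, observed after $t/\ep$ steps, converges uniformly as $\ep\to0$, for every continuous cost and every pair of marginals on compact metric spaces. The limit is the unique viscosity solution of the parabolic optimal transport equation. This gives a global flow, with no smoothness, convexity or curvature assumption, which tends to a Kantorovich potential for large times. We also obtain an error estimate and the leading term of the number of iterations needed to reach a given accuracy. The proofs treat the iteration as a monotone growth model, following Chatterjee and Souganidis, with Kantorovich potentials in place of smooth test functions.
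\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper determines the scaling limit of the Sinkhorn iteration when the regularization parameter $\ep$ tends to zero and the number of steps grows like $t/\ep$. The cost is any continuous function on a product of compact metric spaces. The marginals are arbitrary probability measures, and they may be replaced by point clouds whose size bears no relation to $\ep$. The limit is the unique viscosity solution of an equation which, for smooth data, is the parabolic Monge--Amp\`ere equation of optimal transport.

\vs

Our starting point is the idea of Chatterjee and Souganidis \cite{CS} that an evolution of a height function which is monotone and commutes with the addition of constants should be viewed as an approximation scheme in the sense of Barles and Souganidis \cite{BS}. Its scaling limit then follows from consistency and comparison, however irregular that limit may be. The Sinkhorn iteration has both structural properties. It is, however, nonlocal, and in our generality there are no smooth functions on which to test it. We test it on Kantorovich potentials. Both consistency and comparison are derived from one inequality, Lemma~\ref{key}, which compares an entropic plan with an optimal plan by means of exponential weights.

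\vs

The link between the iteration and a parabolic flow was found by Berman \cite{B}, who also made use of monotonicity. He proved convergence on the torus and on other closed manifolds, for regular data and sufficiently fine point clouds, as long as the flow has a smooth solution. Deb, Kim, Pal and Schiebinger \cite{DKPS} treated the quadratic cost on $\R^d$, again assuming a regular solution. Global smooth solutions are known under curvature conditions of Ma--Trudinger--Wang type and, if there is a boundary, convexity conditions on the supports; see Kim, Streets and Warren \cite{KSW} and Kitagawa \cite{Ki}. Without such conditions optimal maps may be discontinuous (Caffarelli \cite{Ca}, Loeper \cite{Lo}), and these arguments do not apply.

\vs

In the closing section of \cite{B}, Berman raised the problem of continuing the flow past its singularities by means of the iteration, and of finding its behavior for large times. To the best of our knowledge, it has not been known whether the iteration has a limit at all in this situation. Theorems~\ref{main} and~\ref{longtime} below settle the problem for all continuous costs and all marginals on compact spaces. We understand that the case of two finite sets, where the limit is piecewise linear in time, was treated recently by G.~Wang, and we claim no novelty for the existence of the limit in that case.

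\vs

The question also matters for computation, since the iteration is the standard method for regularized optimal transport \cite{Cu}. The number of steps needed to bring the marginals within a distance $\delta$ of their targets is known to be at most of order $1/\ep$; see \cite{AWR,DGK}. Theorem~\ref{marginals} shows that, for all but countably many $\delta$, the product of this number with $\ep$ converges, and it identifies the limit.

\vs

To illustrate the results, let the marginals be compactly supported in $\R^d$, with densities $p$ and $q$, and let the cost be $-x\cdot y$, which is equivalent to the quadratic one. Nothing more is assumed: the densities may be unbounded and the supports disconnected. Then the potential obtained after $[t/\ep]$ steps converges uniformly to a function $u(x,t)$, convex in $x$, such that
\[
u_t=\log\det D^2u+\log q(Du)-\log p
\]
almost everywhere with respect to $p\,dx\,dt$. As $t\to\infty$, $u(\cdot,t)$ converges uniformly to a Brenier potential. If, for instance, the supports are Lipschitz domains, the densities are bounded below and the iteration starts from $0$, the error at time $t\ge\ep$ is $\text{O}(t^{3/4}\ep^{1/4}\log(1/\ep))$.

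\vs

Several of our tools are classical. Perturbed test functions go back to Evans \cite{Ev}, and viscosity solutions for abstract operators were developed by Feng and Kurtz \cite{FK}. The passage from stationary to evolution problems follows the nonlinear semigroup theory of Crandall and Liggett \cite{CL}, B\'enilan \cite{Be}, Brezis and Pazy \cite{BP} and Kobayashi \cite{Ko}. The stationary problem that we use is an unbalanced transport problem of the kind studied in \cite{CPSV}. We include the proofs of what we need from these sources. Two limitations should be noted. We do not treat unbounded supports, and we do not claim that our rate is optimal; for smooth solutions \cite{B} gives a better one.

\vs

Section~\ref{setup} introduces the iteration and the limiting equation. Section~\ref{scheme} contains the version of the convergence argument of \cite{BS,CS} that we need, and Section~\ref{limit} verifies its hypotheses. The error estimate, the marginals and the large time behavior are studied in Section~\ref{further}. Examples are collected in Section~\ref{examples}.

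\section{The general setup}\label{setup}

Let $X$ and $Y$ be compact metric spaces, let $c\in C(X\times Y)$ be the cost, and write $b=-c$. The marginals $\mu$ and $\nu$ are Borel probability measures on $X$ and $Y$. After restricting to the supports, we may and do assume that they have full support. The supremum norm is denoted by $\|\cdot\|$ and the integer part by $[\,\cdot\,]$.

\vs

For $\ep>0$ the algorithm is run with probability measures $\mu_\ep$ on $X$ and $\nu_\ep$ on $Y$. Our standing assumption is that, as $\ep\to0$, possibly along a sequence,
\begin{equation}\label{weak}
\mu_\ep\to\mu\quad\text{and}\quad\nu_\ep\to\nu\quad\text{weakly}.
\end{equation}
For example, one may take $\mu_\ep=\mu$ and $\nu_\ep=\nu$, or empirical measures with any number of samples that tends to infinity.

\vs

For $u\in C(X)$ and $v\in C(Y)$, set
\[
L_\ep u(y)=\ep\log\int_X e^{(b(x,y)-u(x))/\ep}\,d\mu_\ep(x),\qquad
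L_\ep v(x)=\ep\log\int_Y e^{(b(x,y)-v(y))/\ep}\,d\nu_\ep(y).
\]
One step of the Sinkhorn iteration, and its increment per unit time, are
\[
S(\ep)u=L_\ep L_\ep u\qquad\text{and}\qquad A_\ep u=\frac{S(\ep)u-u}{\ep}.
\]
The plan associated with $u$ is the probability measure
\begin{equation}\label{plan}
\pi_\ep[u]=e^{(b(x,y)-u(x)-L_\ep u(y))/\ep}\,\mu_\ep\otimes\nu_\ep ,
\end{equation}
whose marginals are $e^{A_\ep u}\mu_\ep$ and $\nu_\ep$. Let $E_\ep(u)=\int L_\ep u\,d\nu_\ep$. For $\psi\in C(X)$ we have
\[
L_\ep\psi(y)-L_\ep u(y)=\ep\log\int e^{(u-\psi)/\ep}\,\pi_\ep[u](dx|y),
\]
and so Jensen's inequality gives
\begin{equation}\label{subgrad}
E_\ep(\psi)-E_\ep(u)\ge\int(u-\psi)\,e^{A_\ep u}\,d\mu_\ep .
\end{equation}

\vs

The corresponding objects for $\ep=0$ are
\[
u^*(y)=\max_{x\in X}\,(b(x,y)-u(x)),\qquad v^*(x)=\max_{y\in Y}\,(b(x,y)-v(y)),\qquad E(u)=\int u^*\,d\nu .
\]
Recall that $u^{**}\le u$ and $u^{***}=u^*$. We write $\cK=\{u\in C(X):u=u^{**}\}$ for the closed set of $c$-convex functions.

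\vs

For $u\in C(X)$, let $M(u)$ be the set of probability measures $\sigma$ on $X$ such that
\begin{equation}\label{Mdef}
E(\psi)-E(u)\ge\int(u-\psi)\,d\sigma\quad\text{for all }\psi\in C(X).
\end{equation}
In words, $u$ is a Kantorovich potential for $\sigma$ and $\nu$. We use two consequences of Kantorovich duality \cite[Theorem~5.10]{V}. First, $\sigma\in M(u)$ if and only if some coupling of $\sigma$ and $\nu$ is concentrated on the zero set of
\[
\Delta_u(x,y)=u(x)+u^*(y)-b(x,y)\ge0 .
\]
Second, there is $\phi\in\cK$ with $\mu\in M(\phi)$.

\vs

If each step of the iteration is given the duration $\ep$, then $A_\ep u$ plays the role of $u_t$. A comparison of \eqref{subgrad} with \eqref{Mdef} suggests the limit problem
\begin{equation}\label{ivp}
e^{u_t}\mu\in M(u(\cdot,t))\ \text{ and }\ u(\cdot,t)\in\cK\ \text{ for }t>0,\qquad u(\cdot,0)=g\in\cK .
\end{equation}
This is the parabolic optimal transport equation. We interpret it in the viscosity sense explained in the next section, using the set of \emph{test pairs}
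\begin{equation}\label{pairs}
\cT=\{(\phi,f)\in\cK\times C(X):\ e^f\mu\in M(\phi)\}.
\end{equation}
Theorem~\ref{marginals} will show that the viscosity solution also satisfies \eqref{ivp} for almost every $t$.

\section{The approximation scheme}\label{scheme}

In this section $S(\ep):C(X)\to C(X)$ is any family of maps, $A_\ep u=(S(\ep)u-u)/\ep$, and $\cT$ is any subset of $C(X)\times C(X)$. We denote by $\cD$ the closure in $C(X)$ of the set of first components of elements of $\cT$, and we fix $T>0$.

\subsection{The setting and the assumptions}
A bounded upper semicontinuous function $u$ on $X\times[0,T]$ is a \emph{subsolution} if the following holds. Whenever $(\phi,f)\in\cT$, $\gamma\in C^1([0,T])$ and the maximum of $u-\phi-\gamma$ over $X\times[0,T]$ is attained at some time $t_0>0$, there is a maximum point $(x,t_0)$ with
\[
\gamma'(t_0)\le f(x).
\]
\emph{Supersolutions} are bounded and lower semicontinuous, and are defined in the same way with minima and the reverse inequality. A \emph{solution} is a function with both properties.

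\vs

We assume that, for all $u,v\in C(X)$ and $k\in\R$,
\begin{equation}\label{mono}
S(\ep)(u+k)=S(\ep)u+k,\qquad\text{and}\qquad u\le v\ \text{ implies }\ S(\ep)u\le S(\ep)v .
\end{equation}
Applying \eqref{mono} to $u\le v+\|u-v\|$, as in \cite{CT}, we find
\begin{equation}\label{contr}
\|S(\ep)u-S(\ep)v\|\le\|u-v\| .
\end{equation}
In the consistency assumption the test function is allowed to depend on $\ep$:
\begin{equation}\label{cons}
\begin{cases}
\text{for every $(\phi,f)\in\cT$ there are $\phi^\ep\in C(X)$ such that}\\
\text{$\phi^\ep\to\phi$ and $A_\ep\phi^\ep\to f$ uniformly as $\ep\to0$.}
\end{cases}
\end{equation}
The last assumption is the comparison principle:
\begin{equation}\label{comp}
\begin{cases}
\text{if $u$ is a subsolution, $v$ is a supersolution and}\\
\text{$u(\cdot,0)\le g\le v(\cdot,0)$ for some $g\in\cD$, then $u\le v$.}
\end{cases}
\end{equation}

\subsection{Convergence of the scheme}

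\begin{theorem}\label{abstract}
Assume \eqref{mono}, \eqref{cons} and \eqref{comp}, and let $g\in\cD$. Then $u^\ep(\cdot,t)=S(\ep)^{[t/\ep]}g$ converges uniformly on $X\times[0,T]$ to the unique solution $u$ with $u(\cdot,0)=g$.
\end{theorem}

\begin{proof}
Let $(\phi,f)\in\cT$ and take $\phi^\ep$ from \eqref{cons}. By \eqref{contr}, for all $v\in C(X)$ and $n\ge0$,
\begin{equation}\label{barrier}
\|S(\ep)^nv-\phi^\ep\|\le\|v-\phi^\ep\|+n\ep\|A_\ep\phi^\ep\| .
\end{equation}
Hence the limits
\[
\overline u(x,t)=\limsup_{(x',t')\to(x,t),\ \ep\to0}u^\ep(x',t'),\qquad
\underline u(x,t)=\liminf_{(x',t')\to(x,t),\ \ep\to0}u^\ep(x',t')
\]
are bounded, and both differ from $\phi$ by at most $\|g-\phi\|+t\|f\|$. Since $\phi$ can be taken arbitrarily close to $g$, both equal $g$ at $t=0$.

\vs

Suppose that the maximum of $\overline u-\phi-\gamma$ is attained at a time $t_0>0$. After adding $(t-t_0)^2$ to $\gamma$, it is attained at no other time. Write $u_n=S(\ep)^ng$, and let $m_\ep$ be the maximum of $u_n(x)-\phi^\ep(x)-\gamma(n\ep)$ over $x\in X$ and $0\le n\le T/\ep$, attained at $(x_\ep,n_\ep)$. Along a sequence $\ep\to0$, $m_\ep$ tends to $\max(\overline u-\phi-\gamma)$ and $(x_\ep,n_\ep\ep)$ tends to a maximum point $(x,t_0)$. In particular $n_\ep\ge1$ eventually.

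\vs

We have $u_{n_\ep-1}\le\phi^\ep+\gamma(n_\ep\ep-\ep)+m_\ep$ on $X$. Applying $S(\ep)$, using \eqref{mono} and evaluating at $x_\ep$, we obtain
\[
\phi^\ep(x_\ep)+\gamma(n_\ep\ep)+m_\ep=u_{n_\ep}(x_\ep)\le S(\ep)\phi^\ep(x_\ep)+\gamma(n_\ep\ep-\ep)+m_\ep .
\]
After division by $\ep$ this gives $\gamma'(t_0)\le f(x)$ in the limit. Thus $\overline u$ is a subsolution, and by symmetry $\underline u$ is a supersolution. Now \eqref{comp} yields $\overline u=\underline u$, which means uniform convergence to a continuous solution. Uniqueness also follows from \eqref{comp}.
\end{proof}

\section{The scaling limit of the Sinkhorn iteration}\label{limit}

We return to the setting of Section~\ref{setup}, with $\cT$ given by \eqref{pairs}. Since $L_\ep$ reverses order and $L_\ep(u+k)=L_\ep u-k$, the map $S(\ep)$ satisfies \eqref{mono}. For the same reason $L_\ep$ and $u\mapsto u^*$ do not increase distances. It remains to prove \eqref{cons} and \eqref{comp} and to identify $\cD$.

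\subsection{The transforms}
The cost defines continuous pseudometrics on $X$ and $Y$,
\[
d(x,x')=\max_y|b(x,y)-b(x',y)|,\qquad d(y,y')=\max_x|b(x,y)-b(x,y')| .
\]
Let $\Lip_k$ be the set of functions on $X$, or on $Y$, which are $k$-Lipschitz for $d$. It is convex and equicontinuous. All functions of the form $L_\ep u$ or $u^*$ belong to $\Lip_1$, and in particular $\cK\subset\Lip_1$.

\vs

Let $m(r)$ be the infimum of the $\mu$- and $\nu$-masses of the open $d$-balls of radius $r$ in $X$ and $Y$, and set
\begin{equation}\label{eta}
\eta(s)=\inf_{r>0}\Big(2r+s\log\frac1{m(r)}\Big)\quad\text{for }s\ge0 .
\end{equation}
Define $m_\ep$ and $\eta_\ep$ in the same way from $\mu_\ep$ and $\nu_\ep$. The function $\eta$ is nondecreasing and $\eta(s)/s$ is nonincreasing.

\vs

Finitely many balls of radius $r/2$ cover $X$ and $Y$. Each of them has positive mass, and each ball of radius $r$ contains one of them. Thus $m(r)>0$ and, by \eqref{weak}, $\liminf_{\ep\to0}m_\ep(r)>0$. It follows that
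\[
\eta(0)=\lim_{s\to0}\eta(s)=0\qquad\text{and}\qquad\lim_{\ep\to0}\eta_\ep(\ep)=0 .
\]

\vs

Integrating over a ball centered at a maximum point shows that, for $w\in\Lip_2$ and $s>0$,
\begin{equation}\label{laplace}
\max w-\eta(s)\le s\log\int e^{w/s}\,d\mu\le\max w .
\end{equation}
The same holds on $Y$, and also for $\mu_\ep,\nu_\ep$ with $\eta_\ep$ in place of $\eta$. Consequently, for $u\in\Lip_1$,
\begin{equation}\label{softhard}
u^*-\eta_\ep(\ep)\le L_\ep u\le u^*\qquad\text{and}\qquad\|S(\ep)u-u^{**}\|\le\eta_\ep(\ep).
\end{equation}
For general $u\in C(X)$, the same argument with the pseudometric $d(x,x')+|u(x)-u(x')|$ gives
\begin{equation}\label{softlim}
L_\ep u\to u^*,\qquad S(\ep)u\to u^{**}\quad\text{uniformly},\qquad\text{and}\qquad E_\ep(u)\to E(u).
\end{equation}

\vs

We note one consequence for later use:
\begin{equation}\label{closed}
\text{if $z^\ep\to z$ and $A_\ep z^\ep\to f$ uniformly, then $(z,f)\in\cT$.}
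\end{equation}
Indeed, $S(\ep)z^\ep-z^\ep\to0$, so that $z=z^{**}$ by \eqref{softlim}. Moreover $\int e^f\,d\mu=1$, and \eqref{subgrad} becomes \eqref{Mdef} in the limit.

\subsection{The main inequality}
For $\ep>0$, we call $(z,f)$ an \emph{$\ep$-pair} if $z\in\Lip_1$ and $f=A_\ep z$, where $A_\ep$ is computed with $\mu_\ep=\mu$ and $\nu_\ep=\nu$. A \emph{$0$-pair} is an element of $\cT$.

\begin{lemma}\label{key}
Let $\ep\ge0$, let $(z,f)$ be an $\ep$-pair and $(z',f')\in\cT$, and suppose that $f,f'\ge-K$. Then, for all $\tau>0$ and $a>0$ with $a\ge\ep$,
\begin{equation}\label{keyineq}
\|z-z'\|\le\|(z-\tau f)-(z'-\tau f')\|+\frac{\tau\eta(\ep)}a+\eta(a)+Ka .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=e^f\mu$ and $\sigma'=e^{f'}\mu$. Let $\pi'$ be a coupling of $\sigma'$ and $\nu$ on which $\Delta_{z'}=0$. We claim that there is a coupling $\pi$ of $\sigma$ and $\nu$ such that, for $\nu$-almost every $y$,
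\begin{equation}\label{gap}
\int e^{\Delta_z(x,y)/a}\,\pi(dx|y)\le e^{\eta(\ep)/a}.
\end{equation}
If $\ep=0$, take a coupling on which $\Delta_z=0$. If $\ep>0$, take $\pi=\pi_\ep[z]$. By \eqref{plan} and \eqref{softhard},
\[
\int e^{\Delta_z(x,y)/\ep}\,\pi(dx|y)=e^{(z^*(y)-L_\ep z(y))/\ep}\le e^{\eta(\ep)/\ep},
\]
and \eqref{gap} follows from Jensen's inequality, because $a\ge\ep$. By the Cauchy--Schwarz inequality, \eqref{gap} also gives $\int e^{-\Delta_z/a}\,\pi(dx|y)\ge e^{-\eta(\ep)/a}$.

\vs

Let $w=z-z'$ and $\widetilde w=(z')^*-z^*$. Then
\[
w(x)-\widetilde w(y)=\Delta_z(x,y)-\Delta_{z'}(x,y).
\]
Thus $w(x)\le\widetilde w(y)+\Delta_z(x,y)$ everywhere, while $w(x)\ge\widetilde w(y)$ for $\pi'$-almost every $(x,y)$. We integrate the exponentials of these inequalities against $\pi$ and $\pi'$ respectively. Since both plans have second marginal $\nu$, we get
\begin{align}
\int e^{w/a}\,d\sigma&\le e^{\eta(\ep)/a}\int e^{\widetilde w/a}\,d\nu\le e^{\eta(\ep)/a}\int e^{w/a}\,d\sigma',\label{up}\\
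\int e^{-w/a}\,d\sigma'&\le\int e^{-\widetilde w/a}\,d\nu\le e^{\eta(\ep)/a}\int e^{-w/a}\,d\sigma .\label{down}
\end{align}

\vs

Let $G=\|w-\tau(f-f')\|$, so that $f-f'\ge(w-G)/\tau$. Since $\sigma'$ is a probability measure, Jensen's inequality and \eqref{up} yield
\[
\Big(\int e^{w/a}\,d\sigma'\Big)^{1+a/\tau}\le\int e^{w/a+w/\tau}\,d\sigma'\le e^{G/\tau}\int e^{w/a}\,d\sigma\le e^{G/\tau+\eta(\ep)/a}\int e^{w/a}\,d\sigma' .
\]
Therefore
\[
a\log\int e^{w/a}\,d\sigma'\le G+\frac{\tau\eta(\ep)}a .
\]
As $w\in\Lip_2$ and $\sigma'\ge e^{-K}\mu$, the left side is at least $\max w-\eta(a)-Ka$ by \eqref{laplace}. This bounds $\max w$. The bound on $\max(-w)$ follows in the same way from \eqref{down} and $f'-f\ge(-w-G)/\tau$, with $\sigma$ and $\sigma'$ exchanged.
\end{proof}

Taking $\ep=0$ and letting $a\to0$, we see that any two test pairs satisfy
\begin{equation}\label{accretive}
\|z-z'\|\le\|(z-\tau f)-(z'-\tau f')\|\quad\text{for all }\tau>0 .
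\end{equation}
The same inequality holds for any two pairs $(z,A_\ep z)$ and $(z',A_\ep z')$. This follows from \eqref{contr}, since $z-\tau A_\ep z=(1+\tau/\ep)z-(\tau/\ep)S(\ep)z$.

\subsection{The stationary problem and consistency}
Given $g\in C(X)$ and $\tau>0$, the equation $z-\tau A_\ep z=g$ can be written as
\begin{equation}\label{fixed}
z=\frac{\ep g+\tau S(\ep)z}{\ep+\tau}.
\end{equation}
By \eqref{contr} and the contraction mapping theorem, it has a unique solution $z=J^\ep_\tau g$. The map $J_\tau^\ep$ does not increase distances, and it preserves $\Lip_1$.

\begin{lemma}\label{stationary}
For $g\in C(X)$ and $\tau>0$, there is a unique function $z=J_\tau g$ with $(z,(z-g)/\tau)\in\cT$, and $J^\ep_\tau g\to J_\tau g$ uniformly as $\ep\to0$. Moreover,
\begin{equation}\label{layer}
\|J_\tau g-g\|\le\eta(\tau)\quad\text{if }g\in\cK .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{accretive}. By \eqref{fixed}, $z^\ep=J_\tau^\ep g$ is a convex combination of $g$ and an element of $\Lip_1$. Hence the $z^\ep$ are equicontinuous and have bounded oscillation. Since $\int e^{(z^\ep-g)/\tau}d\mu_\ep=1$, we have $\min(z^\ep-g)\le0\le\max(z^\ep-g)$, so they are also bounded. By \eqref{closed}, every limit point $z$ satisfies $(z,(z-g)/\tau)\in\cT$. This proves existence and convergence.

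\vs

Now let $g\in\cK$ and $z=J_\tau g$. From $\int e^{(z-g)/\tau}d\mu=1$ and \eqref{laplace} we get $z\le g+\eta(\tau)$. Next, take a coupling of $e^{(z-g)/\tau}\mu$ and $\nu$ on which $\Delta_z=0$. Almost everywhere for this coupling,
\[
z(x)-g(x)=b(x,y)-g(x)-z^*(y)\le g^*(y)-z^*(y).
\]
It follows that
\[
\int e^{(z^*-g^*)/\tau}\,d\nu\le\int e^{(g-z)/\tau}e^{(z-g)/\tau}\,d\mu=1 .
\]
By \eqref{laplace}, $z^*\le g^*+\eta(\tau)$, and so $z=z^{**}\ge g^{**}-\eta(\tau)=g-\eta(\tau)$.
\end{proof}

The estimate \eqref{layer} shows that $\cD=\cK$. The lemma also gives \eqref{cons}. Indeed, if $(\phi,f)\in\cT$, then $\phi=J_1(\phi-f)$. Hence $\phi^\ep=J_1^\ep(\phi-f)$ tends to $\phi$, and $A_\ep\phi^\ep=\phi^\ep-\phi+f$ tends to $f$.

\vs

We shall also use the iterates $z_k=J_\tau^k\phi$, where $(\phi,f)\in\cT$. Set $f_0=f$ and $f_k=(z_k-z_{k-1})/\tau$, so that $(z_k,f_k)\in\cT$ for all $k\ge0$. Applying \eqref{accretive} to consecutive pairs gives $\|f_k\|\le\|f_{k-1}\|$, and therefore
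\begin{equation}\label{speed}
\|z_k-z_{k-1}\|\le\tau\|f\|\quad\text{for all }k\ge1 .
\end{equation}
The same argument shows that the iterates of $J_\tau^\ep$ starting from any $\phi\in C(X)$ satisfy \eqref{speed} with $f=A_\ep\phi$.

\subsection{The comparison principle}

\begin{lemma}\label{comparison}
The test pairs \eqref{pairs} satisfy \eqref{comp}.
\end{lemma}

\begin{proof}
Let $u$, $v$ and $g$ be as in \eqref{comp}. Fix $(\phi,f)\in\cT$, and put $K=\|f\|$ and $\beta=\|g-\phi\|$. Testing $u$ with $\phi$ and $\gamma(t)=K't$, for any $K'>K$, shows that the maximum of $u-\phi-\gamma$ is attained at $t=0$. Hence
\begin{equation}\label{first}
u(x,t)\le\phi(x)+\beta+Kt .
\end{equation}
For $\tau,\theta>0$, let $z_k=J_\tau^k\phi$ and consider, for $x\in X$, $t\in[0,T]$ and integers $k\ge0$,
\[
\Psi(x,t,k)=u(x,t)-z_k(x)-\frac{(t-k\tau)^2}{2\theta}-\frac{\tau t}\theta .
\]
In view of \eqref{speed}, $\Psi$ attains its maximum.

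\vs

Suppose that this happens at some $t>0$ and $k\ge1$. The subsolution property, applied with the pair $(z_k,(z_k-z_{k-1})/\tau)$, provides a maximum point $(x,t,k)$ at which
\[
\frac{t-k\tau}\theta+\frac\tau\theta\le\frac{z_k(x)-z_{k-1}(x)}\tau .
\]
On the other hand, $\Psi(x,t,k-1)\le\Psi(x,t,k)$ says that
\[
\frac{z_k(x)-z_{k-1}(x)}\tau\le\frac{t-k\tau}\theta+\frac\tau{2\theta},
\]
a contradiction.

\vs

So the maximum occurs at $t=0$ or at $k=0$. By \eqref{speed} in the first case and \eqref{first} in the second, it is at most $\beta+\sup_s(Ks-s^2/(2\theta))=\beta+\theta K^2/2$. Taking $k=[t/\tau]$, we conclude that
\[
u(x,t)\le z_{[t/\tau]}(x)+\beta+\frac{\theta K^2}2+\frac{\tau^2+2\tau T}{2\theta}.
\]
The symmetric argument bounds $z_{[t/\tau]}(x)-v(x,t)$ by the same error. We add the two bounds and let $\tau\to0$ and then $\theta\to0$, which gives $u\le v+2\beta$. Since $g\in\cD$, we can make $\beta$ arbitrarily small.
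\end{proof}

All the hypotheses of Theorem~\ref{abstract} are now in place, and we arrive at the main result.

\begin{theorem}\label{main}
Assume \eqref{weak}. Let $u_0\in C(X)$ and $g=u_0^{**}$. Then \eqref{ivp} has a unique viscosity solution $u\in C(X\times[0,\infty))$, and, for every $T>0$,
\[
\lim_{\ep\to0}\ \max_{1\le n\le T/\ep}\|S(\ep)^nu_0-u(\cdot,n\ep)\|=0 .
\]
Moreover, $u(\cdot,t)\in\cK$ for all $t$. The distance between two solutions is nonincreasing in $t$, and so is $\|u(\cdot,t)-\phi\|$ whenever $(\phi,0)\in\cT$.
\end{theorem}

\begin{proof}
Theorem~\ref{abstract} gives the convergence of $S(\ep)^ng$. For $n\ge1$ we have $\|S(\ep)^nu_0-S(\ep)^ng\|\le\|S(\ep)u_0-S(\ep)g\|$, which tends to $0$ by \eqref{softlim}. Next, $\|S(\ep)^{n+1}g-S(\ep)^ng\|\le\|S(\ep)g-g\|\to0$, and so \eqref{softlim} gives $u(\cdot,t)^{**}=u(\cdot,t)$. The last two assertions follow from \eqref{contr} and \eqref{barrier}.
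\end{proof}

\section{Error estimates, marginals and large times}\label{further}

Throughout this section $u_0$, $g$ and $u$ are as in Theorem~\ref{main}, and $u_n=S(\ep)^nu_0$.

\subsection{The error estimate}
The following bound involves the data only through $\eta$. It applies to the usual initialization $u_0=0$.

\begin{theorem}\label{rate}
Let $\mu_\ep=\mu$, $\nu_\ep=\nu$ and $u_0\in\Lip_1$. Then, for all $\ep>0$ and $n\ge1$,
\[
\|u_n-u(\cdot,n\ep)\|\le10\,n^{3/4}\,\eta(\ep).
\]
\end{theorem}

If $c$ is Lipschitz, and balls of small radius $r$ have $\mu$- and $\nu$-mass at least a fixed power of $r$, then $\eta(\ep)\le C\ep\log(1/\ep)$ for $\ep\le1/2$. The error at time $t=n\ep$ is then at most $10Ct^{3/4}\ep^{1/4}\log(1/\ep)$.

\vs

The proof uses the next lemma, which is a form of Kobayashi's estimate \cite{Ko} and is proved at the end of this subsection.

\begin{lemma}\label{kobayashi}
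For $\phi\in C(X)$, $\tau>0$ and integers $n,k\ge0$,
\[
\|S(\ep)^n\phi-(J_\tau^\ep)^k\phi\|\le\|A_\ep\phi\|\big((n\ep-k\tau)^2+n\ep^2+k\tau^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{rate}]
Put $\kappa=\eta(\ep)/\ep$, $k=\lceil\sqrt n\,\rceil$ and $\tau=n\ep/k$. Then $\sqrt n\le k\le\min(n,2\sqrt n)$ and $\tau\ge\ep$. Since $u_0^*=g^*$, \eqref{softhard} gives $\|L_\ep u_0-L_\ep g\|\le\eta(\ep)$, and hence
\begin{equation}\label{r0}
\|u_n-S(\ep)^ng\|\le\eta(\ep).
\end{equation}
Again by \eqref{softhard}, $\|A_\ep g\|\le\kappa$. With $z_j^\ep=(J_\tau^\ep)^jg$, Lemma~\ref{kobayashi} yields
\begin{equation}\label{r1}
\|S(\ep)^ng-z_k^\ep\|\le\eta(\ep)\,(n+n^2/k)^{1/2}\le\sqrt2\,n^{3/4}\eta(\ep).
\end{equation}

\vs

Next let $\phi=J_\ep g$ and $f=(\phi-g)/\ep$. Then $(\phi,f)\in\cT$ and, by \eqref{layer}, $\|\phi-g\|\le\eta(\ep)$ and $\|f\|\le\kappa$. Set $z_j=J_\tau^j\phi$. We apply Lemma~\ref{kobayashi} with a second parameter $\ep'$, with $[n\ep/\ep']$ steps of $S(\ep')$, and with the functions $\phi^{\ep'}$ of \eqref{cons}. We then let $\ep'\to0$. By Theorem~\ref{main} and Lemma~\ref{stationary}, the solution starting from $\phi$ is, at time $n\ep$, within $\kappa\tau\sqrt k$ of $z_k$. Therefore
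\begin{equation}\label{r2}
\|u(\cdot,n\ep)-z_k\|\le\eta(\ep)+\kappa\tau\sqrt k\le(1+n^{3/4})\,\eta(\ep).
\end{equation}

\vs

Finally, $(z_j^\ep,(z_j^\ep-z_{j-1}^\ep)/\tau)$ is an $\ep$-pair and $(z_j,(z_j-z_{j-1})/\tau)$ is a test pair. By \eqref{speed}, their second components are bounded by $\kappa$. We use Lemma~\ref{key} with $a=\sqrt{\tau\ep}\ge\ep$, for which $\eta(a)\le\kappa a$, and obtain
\[
\|z_j^\ep-z_j\|\le\|z_{j-1}^\ep-z_{j-1}\|+3\kappa\sqrt{\tau\ep}.
\]
Summation over $j$ gives
\begin{equation}\label{r3}
\|z_k^\ep-z_k\|\le(1+3\sqrt{nk})\,\eta(\ep)\le(1+3\sqrt2\,n^{3/4})\,\eta(\ep).
\end{equation}
The theorem follows by adding \eqref{r0}--\eqref{r3}, since $4+4\sqrt2<10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kobayashi}]
Denote the left side by $e_{n,k}$, and let $Q_{n,k}=(n\ep-k\tau)^2+n\ep^2+k\tau^2$. The bound holds for $k=0$ by \eqref{contr} and for $n=0$ by \eqref{speed}. For $n,k\ge1$, \eqref{fixed} and \eqref{contr} give
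\[
e_{n,k}\le\frac{\ep\,e_{n,k-1}+\tau\,e_{n-1,k}}{\ep+\tau},\qquad\text{while}\qquad
Q_{n,k}=\frac{\ep\,Q_{n,k-1}+\tau\,Q_{n-1,k}}{\ep+\tau}.
\]
The claim follows by induction and the concavity of the square root.
\end{proof}

\subsection{The marginals and the number of iterations}
We now allow general $\mu_\ep$ and $\nu_\ep$ again. The first marginal of the $n$-th plan is $\rho_n\mu_\ep$, where $\rho_n=e^{A_\ep u_n}$. The algorithm is usually stopped at the step
\[
N_\ep(\delta)=\min\{n\ge0:R_n\le\delta\},\qquad\text{where}\quad R_n=\int|\rho_n-1|\,d\mu_\ep .
\]
We write $\rho^\ep(\cdot,t)=\rho_{[t/\ep]}$ and, for $h>0$,
\[
G_h(x,t)=\exp\Big(\frac{u(x,t+h)-u(x,t)}h\Big).
\]

\begin{theorem}\label{marginals}
Assume \eqref{weak}, and let $T>0$ be arbitrary.

\textup{(i)} As $h\to0$, $G_h$ converges in $L^1(X\times[0,T],\mu\otimes dt)$ to an almost everywhere positive function $\rho$. With $u_t=\log\rho$, we have $e^{u_t}\mu\in M(u(\cdot,t))$ for almost every $t$.

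\textup{(ii)} As $\ep\to0$, $\rho^\ep\,\mu_\ep\otimes dt\to\rho\,\mu\otimes dt$ weakly on $X\times[0,T]$. If $\mu_\ep=\mu$, then $\rho^\ep\to\rho$ in $L^1$.

\textup{(iii)} The function $R(t)=\int|\rho(x,t)-1|\,d\mu(x)$ has a nonincreasing version, which tends to $0$ as $t\to\infty$. For all but countably many $\delta>0$,
\[
\lim_{\ep\to0}\ep N_\ep(\delta)=\Theta(\delta):=\inf\{t>0:R(t)\le\delta\}<\infty .
\]
Moreover, $\Theta(\delta)>0$ for small $\delta$ unless $\mu\in M(g)$.
\end{theorem}

\begin{proof}
We begin with two standard properties of the iteration; compare \cite{AWR,Nu}. Let $H_n=\int\rho_n\log\rho_n\,d\mu_\ep\ge0$ and $\pi_n=\pi_\ep[u_n]$. The plan $\widetilde\pi_n=\pi_n/\rho_n(x)$ has first marginal $\mu_\ep$, and
\[
\frac{d\pi_{n+1}}{d\widetilde\pi_n}=e^{(L_\ep u_n(y)-L_\ep u_{n+1}(y))/\ep}.
\]
Relative entropy decreases when one passes to a marginal, and so
\begin{equation}\label{entropy}
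\ep H_{n+1}\le E_\ep(u_n)-E_\ep(u_{n+1}).
\end{equation}
Total variation decreases as well. Since the density above depends only on $y$, the distance between $\pi_{n+1}$ and $\widetilde\pi_n$ equals the distance between their second marginals. As $\pi_{n+1}$ and $\pi_n$ have the same second marginal,
\begin{equation}\label{tv}
R_{n+1}\le\|\pi_{n+1}-\widetilde\pi_n\|_{TV}\le\|\pi_n-\widetilde\pi_n\|_{TV}=R_n .
\end{equation}
We shall also use that, if $F,G>0$ and $\int G\,d\mu_\ep\le\int F\,d\mu_\ep=1$, then
\begin{equation}\label{pinsker}
\Big(\int|F-G|\,d\mu_\ep\Big)^2\le4\int(\sqrt F-\sqrt G)^2\,d\mu_\ep\le4\int F\log\frac FG\,d\mu_\ep .
\end{equation}

\vs

The main step is to approximate $\rho_n$ by a function that converges uniformly. For $k\ge1$ let $G_{n,k}=\exp((u_{n+k}-u_n)/(k\ep))$. This is the geometric mean of $\rho_n,\dots,\rho_{n+k-1}$, so its integral is at most $1$. By \eqref{subgrad} and \eqref{entropy},
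\[
\int(u_{n+k}-u_n)\rho_n\,d\mu_\ep\ge E_\ep(u_n)-E_\ep(u_{n+k})\ge\ep\sum_{j=1}^kH_{n+j}.
\]
Hence \eqref{pinsker} gives
\[
\Big(\int|\rho_n-G_{n,k}|\,d\mu_\ep\Big)^2\le\frac4k\sum_{j=1}^k(H_n-H_{n+j}).
\]
We sum over $n\ge2$. The right side telescopes, and \eqref{entropy} yields
\[
\ep\sum_{n\ge2}\Big(\int|\rho_n-G_{n,k}|\,d\mu_\ep\Big)^2\le4\ep\sum_{n=2}^{k+1}H_n\le4\|u_{k+1}-u_1\| .
\]
Take $k=\lceil h/\ep\rceil$. By Theorem~\ref{main}, $G_{n,k}-G_h(\cdot,n\ep)\to0$ uniformly for $1\le n\le T/\ep$. The steps $n=0,1$ contribute only $\text{O}(\ep)$ to the integral below, and we conclude that
\begin{equation}\label{approx}
\limsup_{\ep\to0}\int_0^T\!\!\int|\rho^\ep-G_h|\,d\mu_\ep\,dt\le\omega(h):=2\big(T\|u(\cdot,h)-g\|\big)^{1/2}.
\end{equation}

\vs

The functions $G_h$ are continuous. Thus \eqref{weak} and \eqref{approx} give $\int_0^T\!\int|G_h-G_{h'}|\,d\mu\,dt\le\omega(h)+\omega(h')$. Since $\omega(h)\to0$, $G_h$ has a limit $\rho$ in $L^1$. Letting $\ep\to0$ and then $h\to0$ in \eqref{approx} proves (ii), and shows also that
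\begin{equation}\label{Rconv}
\int_0^T|R_{[t/\ep]}-R(t)|\,dt\to0 .
\end{equation}

\vs

The integrals of the nonnegative functions $G_h-\log G_h$ stay bounded as $h\to0$, because $\int_0^T\log G_h\,dt\to u(\cdot,T)-g$ uniformly. By Fatou's lemma, $\rho>0$ almost everywhere. By (ii), $\rho(\cdot,t)\mu$ is a probability measure for almost every $t$. Now write \eqref{subgrad} for $u_{[t/\ep]}$, integrate it against a nonnegative continuous function of $t$, and pass to the limit using (ii) and \eqref{softlim}. Letting $\psi$ run through a countable dense subset of $C(X)$, we find that $\rho(\cdot,t)\mu\in M(u(\cdot,t))$ for almost every $t$. This completes the proof of (i).

\vs

By \eqref{tv} and \eqref{Rconv}, $R$ has a nonincreasing version, and $R_{[t/\ep]}\to R(t)$ at each point of continuity $t>0$. Choose $\phi\in\cK$ with $\mu\in M(\phi)$. Then \eqref{pinsker}, \eqref{entropy} and the last assertion of Theorem~\ref{main} give
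\[
\int_0^TR(t)^2\,dt\le4\|u(\cdot,T)-g\|\le8\|g-\phi\|
\]
for every $T$. Hence $R(t)\to0$ and $\Theta(\delta)<\infty$.

\vs

For all but countably many $\delta$, the set $\{R=\delta\}$ contains no interval. For such $\delta$ we have $R>\delta$ before $\Theta(\delta)$ and $R<\delta$ after it, and therefore $\ep N_\ep(\delta)\to\Theta(\delta)$. Finally, if $\Theta(\delta)=0$ for all $\delta>0$, then $\rho=1$. In that case $\mu\in M(u(\cdot,t))$ for almost every $t$, and letting $t\to0$ gives $\mu\in M(g)$.
\end{proof}

\subsection{Large times}

\begin{theorem}\label{longtime}
As $t\to\infty$, $u(\cdot,t)$ converges uniformly to a Kantorovich potential $\phi\in\cK$ for $\mu$ and $\nu$. If such potentials are unique up to additive constants, then
\[
\lim_{\ep\to0}\ \sup_{n\ge1}\|u_n-u(\cdot,n\ep)\|=0 .
\]
In particular, in that case $u_n\to\phi$ uniformly whenever $\ep\to0$ and $n\ep\to\infty$.
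\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the functions $u(\cdot,t)$ are uniformly bounded and lie in $\cK\subset\Lip_1$. By Theorem~\ref{marginals}, there are $t_j\to\infty$ with $\rho(\cdot,t_j)\mu\in M(u(\cdot,t_j))$ and $\rho(\cdot,t_j)\to1$ in $L^1(\mu)$. Along a subsequence, $u(\cdot,t_j)$ converges to some $\phi\in\cK$, and \eqref{Mdef} passes to the limit. Thus $(\phi,0)\in\cT$. Since $\|u(\cdot,t)-\phi\|$ is nonincreasing, it tends to $0$.

\vs

The map $S(\ep)$ acts continuously on the compact convex set $\Lip_1/\R$. By Schauder's theorem, there is $\phi^\ep\in\Lip_1$ for which $A_\ep\phi^\ep$ is constant. The constant is $0$, because $e^{A_\ep\phi^\ep}\mu_\ep$ has mass $1$. We normalize $\phi^\ep$ to agree with $\phi$ at a fixed point of $X$. If potentials are unique up to constants, then \eqref{closed} shows that $\phi^\ep\to\phi$. Since $\|u_n-\phi^\ep\|$ is nonincreasing in $n$,
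\[
\limsup_{\ep\to0}\ \sup_{n\ge T/\ep}\|u_n-u(\cdot,n\ep)\|\le2\|u(\cdot,T)-\phi\| .
\]
We combine this with Theorem~\ref{main} and let $T\to\infty$.
\end{proof}

\section{Examples}\label{examples}

We first check that the flow extends the classical one.

\begin{lemma}\label{classical}
Suppose that $u$ and $u_t$ are continuous on $X\times[0,T]$ and that $(u(\cdot,t),u_t(\cdot,t))\in\cT$ for all $t\in[0,T]$. Then $u$ is the viscosity solution of \eqref{ivp} with initial value $u(\cdot,0)$.
\end{lemma}

\begin{proof}
Let $(\phi,f)\in\cT$, and let $u-\phi-\gamma$ attain its maximum at a time $t_0>0$. Put $w=u(\cdot,t_0)-\phi$, and let $Z$ be the set where $w$ is maximal. Then $\gamma'(t_0)\le u_t(x,t_0)$ for all $x\in Z$. By \eqref{up} with $\ep=0$,
\[
\int e^{w/a}\big(e^{u_t(\cdot,t_0)}-e^f\big)\,d\mu\le0\quad\text{for all }a>0 .
\]
Since $\mu$ has full support, the normalized measures $e^{w/a}\mu$ concentrate on $Z$ as $a\to0$. Hence $u_t(x,t_0)\le f(x)$ for some $x\in Z$, and $u$ is a subsolution. The supersolution property follows in the same way from \eqref{down}.
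\end{proof}

\subsection{The quadratic cost}
Let $X,Y\subset\R^d$, $b(x,y)=x\cdot y$, $\mu=p\,dx$ and $\nu=q\,dy$. Each $u\in\cK$ extends to a convex function on $\R^d$ through the formula for $(u^*)^*$. Where this extension is differentiable, $\Delta_u(x,y)=0$ if and only if $y=Du(x)$. So an absolutely continuous $\sigma$ belongs to $M(u)$ exactly when $Du$ pushes $\sigma$ forward to $\nu$.

\vs

By Theorem~\ref{marginals}, $Du(\cdot,t)$ therefore pushes $e^{u_t}\mu$ forward to $\nu$ for almost every $t$. This is the weak form of the second boundary condition $Du(X,t)=Y$. When a convex gradient pushes one density forward to another, the Jacobian equation holds almost everywhere, with the Hessian understood in the sense of Aleksandrov \cite[Theorem~4.4]{Mc1}. We obtain
\[
u_t=\log\det D^2u+\log q(Du)-\log p\qquad\mu\otimes dt\text{-almost everywhere},
\]
as stated in the introduction. For smooth data on uniformly convex domains, Lemma~\ref{classical} shows that $u$ is the classical solution constructed in \cite{Ki}.

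\subsection{Riemannian manifolds}
Let $X=Y$ be a closed Riemannian manifold, let $c$ be half the squared distance, and let $\mu$ and $\nu$ have densities. By McCann's theorem \cite{Mc2}, equation \eqref{ivp} says that $x\mapsto\exp_x(\nabla u(x,t))$ pushes $e^{u_t}\mu$ forward to $\nu$. By Lemma~\ref{classical}, $u$ agrees with the smooth flow of \cite{KSW,B} for as long as the latter exists.

\vs

If the sectional curvature is negative somewhere, there are smooth positive densities whose optimal map is discontinuous \cite{Lo}. For these densities Theorem~\ref{longtime} shows that $u(\cdot,t)$ cannot stay bounded in $C^2$. Theorems~\ref{main}, \ref{rate} and~\ref{marginals} apply nevertheless.

\subsection{Two points}
Even the simplest case shows that the flow need not be differentiable in time. Let $X=Y=\{0,1\}$, $c(x,y)=|x-y|$ and $u_0=0$, and suppose that $0<p<q<1$, where $p=\mu(\{0\})$ and $q=\nu(\{0\})$. Here $\cK=\{u:|u(0)-u(1)|\le1\}$, and $\nu\in M(u)$ for all $u\in\cK$. By Lemma~\ref{classical},
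\[
u(0,t)=t\log\frac qp\quad\text{and}\quad u(1,t)=t\log\frac{1-q}{1-p}\qquad\text{for}\quad t\le t_*=\Big(\log\frac{q(1-p)}{p(1-q)}\Big)^{-1}.
\]
At time $t_*$ the function $\Delta_u$ also vanishes at $(x,y)=(1,0)$, so that $\mu\in M(u(\cdot,t_*))$. By Theorem~\ref{main}, $u$ is stationary from then on. Thus $R(t)=2(q-p)$ before $t_*$ and $R(t)=0$ afterwards, and $\ep N_\ep(\delta)\to t_*$ for every $\delta\in(0,2(q-p))$.

\begin{thebibliography}{CPSV}

\bibitem[AWR]{AWR} J. Altschuler, J. Weed and P. Rigollet, \emph{Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration}, Advances in Neural Information Processing Systems 30 (2017).

\bibitem[BS]{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem[Be]{Be} P. B\'enilan, \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.

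\bibitem[B]{B} R. J. Berman, \emph{The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations}, Numer. Math. 145 (2020), 771--836.

\bibitem[BP]{BP} H. Brezis and A. Pazy, \emph{Convergence and approximation of semigroups of nonlinear operators in Banach spaces}, J. Funct. Anal. 9 (1972), 63--74.

\bibitem[Ca]{Ca} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem[CS]{CS} S. Chatterjee and P. E. Souganidis, \emph{Convergence of deterministic growth models}, Arch. Ration. Mech. Anal. 245 (2022), 863--898.

\bibitem[CPSV]{CPSV} L. Chizat, G. Peyr\'e, B. Schmitzer and F.-X. Vialard, \emph{Scaling algorithms for unbalanced optimal transport problems}, Math. Comp. 87 (2018), 2563--2609.

\bibitem[CL]{CL} M. G. Crandall and T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

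\bibitem[CT]{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem[Cu]{Cu} M. Cuturi, \emph{Sinkhorn distances: lightspeed computation of optimal transport}, Advances in Neural Information Processing Systems 26 (2013).

\bibitem[DKPS]{DKPS} N. Deb, Y.-H. Kim, S. Pal and G. Schiebinger, \emph{Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm}, arXiv:2307.16421.

\bibitem[DGK]{DGK} P. Dvurechensky, A. Gasnikov and A. Kroshnin, \emph{Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm}, Proceedings of the 35th International Conference on Machine Learning (2018).

\bibitem[Ev]{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

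\bibitem[FK]{FK} J. Feng and T. G. Kurtz, \emph{Large deviations for stochastic processes}, American Mathematical Society, 2006.

\bibitem[KSW]{KSW} Y.-H. Kim, J. Streets and M. Warren, \emph{Parabolic optimal transport equations on manifolds}, Int. Math. Res. Not. (2012), 4325--4350.

\bibitem[Ki]{Ki} J. Kitagawa, \emph{A parabolic flow toward solutions of the optimal transportation problem on domains with boundary}, J. Reine Angew. Math. 672 (2012), 127--160.

\bibitem[Ko]{Ko} Y. Kobayashi, \emph{Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups}, J. Math. Soc. Japan 27 (1975), 640--665.

\bibitem[Lo]{Lo} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem[Mc1]{Mc1} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

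\bibitem[Mc2]{Mc2} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem[Nu]{Nu} M. Nutz, \emph{Introduction to entropic optimal transport}, lecture notes, Columbia University, 2021.

\bibitem[V]{V} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
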